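\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\Pp}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\hh}{\mathbf h}
\newcommand{\pu}{\bullet}

\title{The cohomology ring of the moduli stack of genus 4 curves away from 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a presentation of the cohomology ring of the moduli stack of smooth genus 4 curves with coefficients in $\Z[1/6]$. In particular, the genus 4 mapping class group has mod $p$ Poincar\'e polynomial $1+t^2+t^4+t^5$ for every prime $p\geq7$, and we find the 5-torsion of its cohomology in every degree.
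\end{abstract}

\maketitle

\section{Introduction and results}

This paper determines the cohomology ring of the stack $\M_4$ of smooth complex curves of genus 4, with coefficients in $\Lambda=\Z[1/6]$. This is also the cohomology ring of the mapping class group $\Gamma_4$. We use the division of $\M_4$ into three smooth substacks:
\begin{enumerate}
\item the open stratum $C_0$, where the canonical curve lies on a smooth quadric;
\item the stratum $C_1$, of codimension 1, where it is a complete intersection on a quadric cone;
\item the hyperelliptic stratum $C_2$, of codimension 2.
\end{enumerate}

From this stratification Tommasi \cite{T} proved that the rational Poincar\'e polynomial of $\M_4$ is $1+t^2+t^4+t^5$. The rational cohomology of $\M_{4,1}$ was later found by Wong and Zheng \cite{WZ}, and that of $\M_5$, by computer, by Bergstr\"om and Wennink \cite{BW}. These proofs rest on a rational Leray--Hirsch theorem or on weights, and do not detect torsion. Thus Tommasi's theorem gives $H^\pu(\Gamma_4;\FF_p)$ for $p$ outside a finite set of primes, but gives no bound on that set. Torsion has been computed in genus 2 \cite{BC}, and to a large extent for surfaces with boundary up to genus 3 \cite{BBK}. Xia's work on Farrell cohomology \cite{X} covers the 5-torsion of $H^i(\Gamma_4;\Z)$ for $i>11$. To our knowledge, $H^\pu(\Gamma_4;\FF_p)$ had not been determined for any specific prime $p$.

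Each stratum is a quotient of the complement of a discriminant. As in \cite{T}, we resolve the discriminant by configurations of singular points, following Vassiliev \cite{V} and Gorinov \cite{G}; see \cite{DH} for the sheaf-theoretic form of this inclusion--exclusion. We work equivariantly, and we stop the resolution at four points. The truncated resolution is computed by an explicit Koszul complex. The remainder comes from a single family, that of two rational curves meeting in five points, and it consists of 5-torsion.

Let $\lambda$ be the first Chern class of the Hodge bundle. All coefficients are in $\Lambda$.

\begin{thm}\label{c0}
There are classes $\tau_0,\eta_0,\sigma_0$ of degrees $5,8,9$ such that $H^\pu(C_0)$ is the direct sum of copies of $\Lambda$ generated by $1,\tau_0$, copies of $\Z/17$ generated by $\lambda,\lambda^2$, and copies of $\Z/5$ generated by $\eta_0^{j+1}$, $\eta_0^{j+1}\tau_0$, $\eta_0^j\sigma_0$ for $j\geq0$.
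\end{thm}

\begin{thm}\label{c1}
We have $H^\pu(C_1)=\Lambda[\lambda]/(5\lambda)$.
\end{thm}

The 17-torsion disappears when the strata are put together, and we obtain the main result.

\begin{thm}\label{main}
The ring $H^\pu(\M_4;\Z[1/6])$ is the graded-commutative $\Z[1/6]$-algebra with generators $\lambda,\xi,\tau,\eta,\sigma$ of degrees $2,4,5,8,9$ and relations
$$5\xi=5\eta=5\sigma=0,\qquad \lambda^3+\lambda\xi=0,\qquad
\lambda\eta=\xi\eta=\lambda\tau=\xi\tau=\lambda\sigma=\tau\sigma=0.$$
\end{thm}

The non-zero groups of degree less than 10 are therefore
$$\begin{array}{c|ccccccc}
i&0&2&4&5&6&8&9\\\hline
H^i(\M_4)&\Lambda&\Lambda&\Lambda\oplus\Z/5&\Lambda&\Z/5&(\Z/5)^3&\Z/5
\end{array}$$
For $i\geq10$ we have $H^i(\M_4)=(\Z/5)^{r_i}$, where
\begin{equation}\label{ranks}
r_i=3,2,1,0,2,2,1,0\quad\text{for}\quad i\equiv0,1,\dots,7\pmod 8.
\end{equation}
In particular, Tommasi's polynomial is also the Poincar\'e polynomial of $\Gamma_4$ over $\FF_p$ for every $p\geq7$, and not for $p=5$. The proof does not use her theorem. It also settles the case of the coarse moduli space.

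\begin{cor}\label{coarse}
The coarse moduli space $M_4$ has $H^i(M_4)=\Lambda$ for $i=0,2,4,5$, $H^i(M_4)=\Z/5$ for $i=6,10$, and $H^i(M_4)=0$ otherwise.
\end{cor}

We do not determine the 2- and 3-primary parts of the integral cohomology. Our method needs $4!$ to be invertible.

Section \ref{tools} sets up the truncated resolution. Theorems \ref{c0} and \ref{c1} are proved in Sections \ref{S0} and \ref{S1}, and Section \ref{S2} treats hyperelliptic curves. In Section \ref{ring} we deduce Theorem \ref{main} and Corollary \ref{coarse}.

\subsection{Notations and conventions}
We write $\bar H$ for Borel--Moore homology and $B(S,k)$ for the space of $k$-element subsets of $S$. A space whose points carry such a subset has a \emph{sign local system} $\pm\Lambda$, whose monodromy is the sign of the permutation of the subset. A gerbe banded by a finite 2-group induces an isomorphism on cohomology; we use this without comment.

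\section{Topological tools}\label{tools}

\subsection{A truncated resolution}
In our three cases the data are as follows. A group $G$ acts on a vector space $V$ of dimension $N$ and on a variety $S$, which is $\Pp^1$, $\Pp^1\times\Pp^1$ or a line bundle over $\Pp^1$. The identity component $G^\circ$ has index at most 2, and is a product of copies of $\SL(2)$ and $\C^*$. Each $f\in V$ has a singular set $K_f\subset S$, whose cohomology is free and lies in even degrees. The variety
$$T=\{(f,p)\in V\times S:p\in K_f\}$$
is an affine subbundle over $S$, of total dimension $N-1$, and $\pi:T\to V$ is proper. We put $\Sigma=\pi(T)$, $X=V\setminus\Sigma$ and
$$T_k=\{(f,K)\in V\times B(S,k):K\subset K_f\},\qquad \pi_k:T_k\to V.$$

For a $G$-equivariant complex of sheaves $\mathcal F$ on $V$, let $\hh^i(\mathcal F)=\mathrm{Hom}(\mathcal F,\Lambda[i])$, taken in the equivariant derived category. For an equivariant map $p:Y\to V$, Verdier duality gives
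$$\hh^i(Rp_!{\pm\Lambda})=\bar H^G_{2N-i}(Y;\pm\Lambda).$$
If $Y$ is smooth of dimension $N-c$, this group is $H_G^{i-2c}(Y;\pm\Lambda)$. We call $Y$ \emph{negligible} if $\bar H^G_\pu(Y;\pm\Lambda)=0$, and \emph{acyclic} if $H^\pu_c(Y;\pm\Lambda)=0$. Acyclic spaces are negligible, and both properties can be checked on the strata of a stratification. A space is acyclic if it has a map with acyclic fibres.

\begin{prop}\label{trunc}
There are equivariant complexes $\K$ and $\E$ on $V$ and an exact sequence of $H^\pu(BG)$-modules
\begin{equation}\label{les}
\cdots\to\hh^i(\K)\to H^i_G(X)\to\hh^{i+5}(\E)\to\hh^{i+1}(\K)\to\cdots
\end{equation}
with the following properties.
\begin{enumerate}
\item The complex $\K$ has a filtration with graded pieces $R\pi_{k!}{\pm\Lambda}[-k]$, $0\leq k\leq4$.
\item The complex $\E$ is supported on $\Sigma$. Its stalk at $f\in\Sigma$ is $\bigwedge^4\tilde H^\pu(K_f)$.
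\item Over the locus where $K_f$ is finite there is an exact sequence of sheaves
$$0\to\E\to\pi_{5!}{\pm\Lambda}\to\pi_{6!}{\pm\Lambda}\to\cdots.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $A=R\pi_*\Lambda$ and $A'=\mathrm{Cone}(\Lambda\to A)[-1]$. As $4!$ is invertible, we can define $\K$ as the $S_4$-invariant summand of $A'^{\otimes4}$. Its $k$-th graded piece is the alternating summand of $A^{\otimes k}$, shifted by $k$. Now $A^{\otimes k}$ is the direct image of $\Lambda$ from the $k$-th fibre power of $T$ over $V$. The diagonals contribute nothing to the alternating summand, because each of their points is fixed by a transposition. This gives (1).

On $X$ we have $\K=\Lambda$. At $f\in\Sigma$ the stalk of $A'$ is $\tilde H^\pu(K_f)[-1]$, which lies in odd degrees. So $\E=\K|_\Sigma[4]$ satisfies (2). The sequence (\ref{les}) comes from the triangle $j_!\Lambda\to\K\to\E[-4]$, where $j$ is the inclusion of $X$.

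Where $K_f$ is finite and non-empty, $A$ is a sheaf and $\bigwedge^kA=\pi_{k!}{\pm\Lambda}$. Multiplication by the section $1$ makes $\bigwedge^\pu A$ an exact complex, and $\K$ consists of its terms with $k\leq4$. This gives (3).
\end{proof}

Call $K\in B(S,k)$ \emph{independent} if the fibres of $T$ over the points of $K$ meet transversally in $V$, and \emph{dependent} otherwise. Here transversality means that the linear parts of their equations are independent.

\begin{prop}\label{koszul}
Let $G$ be connected and $R=H^\pu(BG)$. Suppose that for $k\leq4$ the dependent locus in $B(S,k)$ and its preimage in $T_k$ are acyclic. Then the spectral sequence of the filtration of $\K$, converging to $\hh^\pu(\K)$, starts with the Koszul complex of the $R$-linear map
$$\pi_*:H_G^\pu(S)=H_G^\pu(T)\to H_G^{\pu+2}(V)=R.$$
A class in $H^j_G(S)$ gives a Koszul generator of degree $j+1$.
\end{prop}

\begin{proof}
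The $R$-module $H_G^\pu(S)=\hh^{\pu+2}(A)$ is free of rank at most 4. Tensor product of morphisms defines maps
$$\textstyle\bigwedge^k_RH^\pu_G(S)\to\hh^\pu(R\pi_{k!}{\pm\Lambda}).$$
They form a map from the Koszul complex to the first page, because the differential of that page is the alternating sum of the maps induced by $\Lambda\to A$.

The source is the alternating part of $H^\pu_G(S^k)$, that is, $H^\pu_G(B(S,k);\pm\Lambda)$. By hypothesis, source and target are unchanged if we restrict to independent configurations. Over these $T_k$ is an affine bundle, and by transversality our map is the pull-back to this bundle. Hence it is an isomorphism.
\end{proof}

In each application the Koszul homology will vanish for $k\geq2$. The spectral sequence then degenerates, and the even and odd parts of $\hh^\pu(\K)$ are the zeroth and first Koszul homology, as $R$-modules.

\subsection{Homological lemmas}
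The group $H^4(S_5;\pm\Lambda)$ is cyclic of order 5 and restricts isomorphically to a subgroup $\Z/5$. Indeed, a 4-cycle normalizing this subgroup acts by $-1$ both on $H^4(\Z/5)$ and on $\pm\Lambda$. We write $\theta$ for a generator, and for its pull-back to any space or stack carrying a covering of degree 5.

The first half of the next lemma is classical; compare \cite{Vbook}.

\begin{lem}\label{conf}
The spaces $B(\C,k)$ for $k=2,3,4$ and $B(\Pp^1,k)$ for $k=3,4$ are acyclic. For every algebraic subgroup $H\subset\PGL(2)$ we have
$$H^\pu_H(B(\Pp^1,5);\pm\Lambda)\cong\theta\cdot H^\pu(BH;\FF_5).$$
\end{lem}

\begin{proof}
Sorting points by their real parts divides $B(\C,k)$ into cells. These are indexed by the compositions $(k_1,\dots,k_r)$ of $k$ and have dimension $k+r$. With coefficients in $\pm\Lambda$, the boundary map merges adjacent entries $a,b$ with coefficient $\pm\binom{a+b}a$.

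For $k\leq4$, multiply each cell by the unit $\prod k_i!$. The complex becomes the augmented chain complex of a simplex with $k-1$ vertices, which is exact for $k\geq2$. For $k=5$ we rescale all cells except $(5)$. We get the same kind of complex, with the last map multiplied by 120. Hence $\bar H_\pu(B(\C,5);\pm\Lambda)$ is $\Z/5$, in degree 6.

Since $B(\Pp^1,k)=B(\C,k)\sqcup B(\C,k-1)$, the acyclicity claims follow, and $H^\pu(B(\Pp^1,5);\pm\Lambda)$ is $\Z/5$, in degree 4. The connected group $\PGL(2)$ acts trivially on it, so the equivariant cohomology is $H^{\pu-4}(BH;\FF_5)$. For $H=\PGL(2)$ the class $\theta$ is non-zero, as it is non-zero on the rotation group of a regular pentagon. So $\theta$ generates $H^4(B(\Pp^1,5);\pm\Lambda)$, and the claim follows for all $H$.
\end{proof}

\begin{lem}\label{odd}
Let $Y\subset T_k$ be an invariant subvariety. Suppose that the stabilizer of each $(f,K)\in Y$ is finite, has order invertible in $\Lambda$, and contains an element inducing an odd permutation of $K$. Then $Y$ is negligible.
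\end{lem}

\begin{proof}
Stratify $[Y/G]$ by gerbes over smooth varieties. The cohomology of each stabilizer with coefficients in $\pm\Lambda$ vanishes, and hence so does that of each stratum.
\end{proof}

\section{Curves on a smooth quadric}\label{S0}

Let $S=\Pp^1\times\Pp^1\subset\Pp^3$, $V=H^0(\mathcal O(3,3))$ and $G=(\SL(2)^2\rtimes S_2)\times\C^*$, with $\C^*$ acting by scalars. Then $H^\pu(C_0)=H_G^\pu(X)$. The letters $\ell$ and $m$ will denote lines of type $(1,0)$ and $(0,1)$ respectively.

We start with the restriction maps that we need.

\begin{lem}\label{onto}
In each row of the following table, let $F$ be a reduced curve and $P$ a finite subset of $S\setminus F$. Then the sections of $L$ that are singular along $P$ map onto $H^0(F,L)$.
$$\begin{array}{c|c|l}
F&L&P\\\hline
(1,0)&(2,3)&\text{one point, or two points not on the same line }m\\
(1,1)&(2,2)&\text{at most one point}\\
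(2,0)&(1,3)&\text{empty}\\
(2,1)&(1,2)&\text{empty}
\end{array}$$
In the last row the restriction map is bijective.
\end{lem}

\begin{proof}
In every row $H^1(L(-F))=0$, and in the last one $H^0(L(-F))=0$. It remains to see that being singular along $P$ imposes $3|P|$ conditions on $L(-F)$. For one point this follows from very ampleness. A curve of type $(1,3)$ that is singular at two points as in the first row consists of the two lines $m$ through them and a conic through both. Its equations form a space of dimension $2=8-6$.
\end{proof}

\subsection{The Koszul complex}\label{K0}
Points of $S$ that are linearly independent in $\Pp^3$ form an independent configuration, since a cubic form can have arbitrary 1-jets at the coordinate points. For the other $K$ with $|K|\leq4$, every $f$ singular along $K$ is divisible by the equation of a line or a conic, and the quotient vanishes at the points of $K$ on that line or conic. This gives the following dimensions for the fibres of $T_k$; in the second row we use Lemma \ref{onto}.
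$$\begin{array}{l|c|c}
K&\text{dimension}&\text{moving points}\\\hline
k=3\text{ or }4\text{ points on a line}&12-k&B(\Pp^1,k)\\
\text{three points on a line, one off it}&6&B(\Pp^1,3)\\
\text{four points on a smooth conic}&5&B(\Pp^1,4)\\
\text{two points on }\ell\setminus m\text{ and two on }m\setminus\ell&5&B(\C,2)^2
\end{array}$$
If we fix the line or conic and the point off it, the remaining points move in the acyclic space of the last column. So Proposition \ref{koszul} applies to $G^\circ$.

Let $x,y$ be the equivariant hyperplane classes of the two factors. Then $R=\Lambda[s,\alpha,\beta]$, where $\alpha=x^2$, $\beta=y^2$, and $s$ is the first Chern class of the scalar character. The class of $T$ in $V\times S$ is the Euler class of the bundle of 1-jets,
$$e=(s+3x+3y)(s+x+3y)(s+3x+y).$$
Integrating $e$, $xe$, $ye$, $xye$ over $S$ gives the four elements defining the Koszul complex:
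$$34s,\qquad 7s^2+39\alpha+9\beta,\qquad 7s^2+9\alpha+39\beta,\qquad s^3+15s(\alpha+\beta).$$
Put $\delta=\alpha-\beta$. The difference of the middle two elements is $30\delta$. Their sum eliminates $\alpha+\beta=-7s^2/24$, and then the last element becomes $-27s^3/8$. We are left with the tensor product of the Koszul complex of $(17s,s^3)$ over $\Lambda[s]$ and that of $5\delta$ over $\Lambda[\delta]$.

The first factor has zeroth homology $\Lambda[s]/(17s,s^3)$. Its only other homology is a copy of $\Lambda$ in degree 5, generated by the syzygy $(s^2,-17)$, which we call $\tau_0$. The second factor has homology $\Lambda[\delta]/(5\delta)$. There are no Tor terms in the K\"unneth formula. The exchange of the rulings acts trivially on the first factor and sends $\delta$ to $-\delta$. With $\eta_0=\delta^2$ we get, for the whole group $G$,
\begin{equation}\label{hK}
\hh^\pu(\K)=\bigl(\Lambda[s]/(17s,s^3)\oplus\Lambda\tau_0\bigr)\otimes\Lambda[\eta_0]/(5\eta_0).
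\end{equation}

\subsection{Non-reduced curves}\label{nonred}
The stalk of $\E$ at $f$ vanishes unless $\tilde H^\pu(K_f)$ has rank at least 4. For $f=0$ the rank is 3. Write a non-reduced curve as $2D+C'$, where $D$ is the reduced union of its multiple components. Then $K_f$ consists of $D$ and the singular points of $C'$.

If $D$ has type $(1,1)$, so does $C'$, and the rank is at most 3. Otherwise $D$ is a line, say $\ell$. Then $C'$ is reduced of type $(1,3)$, so it is a tree of at most four rational curves. The rank reaches 4 only for the curves $2\ell+\ell'+m_1+m_2+m_3$ with five distinct lines. On this family $\E$ is a shift of the sign local system of $\{m_1,m_2,m_3\}\in B(\Pp^1,3)$. By Lemma \ref{conf}, the non-reduced curves contribute nothing to $\hh^\pu(\E)$.

\subsection{Reduced curves with at least five singular points}\label{red}
We now consider pairs $(f,K)\in T_k$ with $k\geq5$, where $f$ defines a reduced curve $C$. Normalize $C$ at the nodes that lie in $K$. The images of the connected components of the result are the \emph{pieces} of $(f,K)$. Distinct pieces meet transversally, at points of $K$. The other points of $K$ are singular points of a single piece, and we call them \emph{internal}.

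The types of the pieces are locally constant on the reduced part of $T_k$. Indeed, a decomposition $C=C'+C''$ in which $C'\cap C''$ consists of $C'\cdot C''$ distinct points of $K$ persists in a limit. It also extends to nearby pairs, by simultaneous normalization of these nodes.

A piece of type $(a,b)$ has at most $(a-1)(b-1)$ internal points. To see this, normalize the internal nodes and seminormalize at the other internal points. Each step lowers the arithmetic genus, and the curve stays reduced and connected. In particular, a piece with $ab=0$ is a line. Up to exchanging the rulings, the types of the pieces are therefore as follows:
\begin{itemize}
\item[(A)] $(1,0),(2,3)$, with two internal points;
\item[(B)] $(1,1),(2,2)$, with one internal point, or $(1,0),(0,1),(2,2)$, with at most one;
\item[(C)] $(1,0),(1,0),(1,3)$;
\item[(D)] $(1,0),(1,1),(1,2)$, or $(1,0),(1,0),(0,1),(1,2)$;
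\item[(E)] only $(1,0)$, $(0,1)$ and $(1,1)$;
\item[(F)] $(2,1),(1,2)$.
\end{itemize}

\begin{lem}\label{AD}
The families (A)--(D) are acyclic. So is the part of (F) where the piece of type $(2,1)$ is reducible.
\end{lem}

\begin{proof}
Fix the set $P$ of internal points and the union $F$ of all pieces but the last. Let the equation $g\in H^0(L)$ of the last piece vary. We are in the situation of Lemma \ref{onto}: in case (A), a line $m$ through both internal points would split off as a separate piece.

Let $U$ be the set of all $g$ that are singular along $P$ and meet $F$ transversally at smooth points. By Lemma \ref{onto}, it is a vector bundle over the space of sections of $L|_F$ with simple zeros at smooth points. As $F$ is a disjoint union of trees of rational curves, the latter space is a torus bundle over a product of configuration spaces, one for each component of the smooth locus of $F$. One of the factors is $B(\Pp^1,3)$ in cases (A) and (C), and $B(\Pp^1,4)$ or $B(\C,2)$ in case (B). In the remaining cases $F$ contains a line $\ell$ meeting the rest of $F$ once, which gives a factor $B(\C,2)$. So $U$ is acyclic.

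It remains to compare $U$ with the fibre of our family. A reduced $g\in U$ is a single piece. Indeed, two curves with sum of type $(2,2)$ have intersection number at least 2, and the only decomposition of $(2,3)$ with intersection number at most 2 is $(0,1)+(2,2)$, whose intersection lies on a line $m$. A multiple component of $g\in U$ must be disjoint from $F$. This happens only in case (A), when $P$ lies on a line $\ell'$ and $g$ defines $2\ell'+m_1+m_2+m_3$. These $g$ form a $\C^*$-bundle over $B(\Pp^1,3)$, so their complement in $U$ is still acyclic.
\end{proof}

The next lemma accounts for the two families whose classes are shown in \cite{T} to be anti-invariant under the exchange of the rulings.

\begin{lem}
The family (E) is negligible.
\end{lem}

\begin{proof}
Pair the pieces of type $(1,0)$ with those of type $(0,1)$. Then $C$ is a union of three plane sections, which meet pairwise in two distinct points and have no common point. The three planes therefore meet in a single point $o\notin S$. The reflection of $S$ with centre $o$ preserves each plane. It exchanges the points in each of the three pairs, and fixes the node of any singular plane section. So it induces an odd permutation of $K$.

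A projective transformation fixing the six points fixes three independent lines through $o$ pointwise, and is the identity. Hence the stabilizer of $(f,K)$ is finite. An element of prime order at least 5 in it would preserve every piece, and thus fix the six points. So Lemma \ref{odd} applies.
\end{proof}

\subsection{The family (F)}\label{F}
This family is a smooth variety $Y\subset T_5$ of dimension $N-5$. By Proposition \ref{trunc}(3) and Sections \ref{nonred} and \ref{red}, we have
$$\hh^{i+5}(\E)=H_G^{i-5}(Y;\pm\Lambda).$$
We first compute with $G^\circ$. By Lemma \ref{AD} we may assume that the piece $F$ of type $(2,1)$ is irreducible, that is, the graph of a map $\Pp^1\to\Pp^1$ of degree 2. Such graphs form one orbit of $\PGL(2)^2$, whose stabilizer is the normalizer $H$ of a torus in $\mathrm{Aut}(F)$. By Lemma \ref{onto} the other piece corresponds to an arbitrary element of $B(F,5)$. Lemma \ref{conf} gives
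$$H^\pu_{G^\circ}(Y;\pm\Lambda)=\theta\cdot H^\pu(BH;\FF_5)=\theta\cdot\FF_5[\alpha].$$
The torus acts on one factor of $S$ with twice its weight on the other. Hence one of $\alpha,\beta$ is 4 times the other, and $\beta=-\alpha$ modulo 5. The exchange of the rulings fixes $\theta$ and sends $\alpha$ to $\beta$. As $\eta_0=4\alpha^2$ here, we find
$$H^\pu_G(Y;\pm\Lambda)=\theta\cdot\FF_5[\eta_0].$$

Thus $\hh^{i+5}(\E)$ is $\Z/5$ for $i=9,17,25,\dots$ and zero otherwise. For these $i$, the groups $\hh^i(\K)$ and $\hh^{i+1}(\K)$ vanish by (\ref{hK}). Let $\sigma_0\in H^9(C_0)$ be the class mapping to $\theta$ in (\ref{les}). By adjunction the Hodge bundle is $H^0(\mathcal O(1,1))$ twisted by the scalar character, so $\lambda=4s$. Theorem \ref{c0} follows.

\section{Curves on a cone}\label{S1}

A smooth cubic section of a quadric cone misses the vertex. It therefore lies in the total space $S$ of $\mathcal O_{\Pp^1}(2)$. After a unique translation of the fibre coordinate $z$, its equation is
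$$f=z^3+a(u)z+b(u),$$
where $a,b$ are forms of degrees $4,6$ in $u=(u_0,u_1)$. Let $V$ be the space of pairs $(a,b)$ and $G=\SL(2)\times\C^*$, where $\C^*$ acts on $z,a,b$ with weights $1,2,3$. Then $H^\pu(C_1)=H^\pu_G(X)$. In a local coordinate on $\Pp^1$, the equations of $T$ are
\begin{equation}\label{eqT}
a=-3z^2,\qquad b=2z^3,\qquad b'=-za'.
\end{equation}
The first one shows that $\pi$ is proper. By a \emph{section} we mean a curve $z=q(u)$ with $q$ quadratic.

\subsection{The Koszul complex}
Let $k\leq4$. Configurations with two points in the same fibre of $S$ have empty preimage in $T_k$. They form an acyclic space: if we fix the image in $\Pp^1$ with its multiplicities, we get a product with a factor $B(\C,j)$, $2\leq j\leq4$.

Now let the points $(p_i,z_i)$ of $K$ lie in distinct fibres. For $k\leq3$ they are independent, because $a$ has arbitrary values and $b$ has arbitrary 1-jets at three points. For $k=4$, (\ref{eqT}) gives 12 equations in 12 unknowns. Let $\rho$ be a quartic vanishing at the $p_i$. The solutions of the homogeneous system are $a=c\rho$, $b=-q\rho$ with $q(p_i)=cz_i$. So $K$ is dependent exactly when it lies on a section $z=q$. In that case, the $f$ singular along $K$ are the products
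\begin{equation}\label{split}
f=(z-q)(z^2+qz+r)
\end{equation}
for which the quartic $2q^2+r$ is a multiple of $\rho$. They form an affine line. As $B(\Pp^1,4)$ is acyclic, Proposition \ref{koszul} applies.

Let $x$ be the hyperplane class of $\Pp^1$ and $w=s+2x$ the first Chern class of the line bundle $S$. Then $R=\Lambda[s,\alpha]$ with $\alpha=x^2$. By (\ref{eqT}), the map $T\to V\times\Pp^1$ is the base change, along the 1-jets of $a$ and $b$, of the finite map
$$(z,a')\mapsto(a,a',b,b')=(-3z^2,a',2z^3,-za').$$
Since $\Pp^1$ is homogeneous, the push-forward of 1 can be computed over a fixed point of the maximal torus. There it is the quotient of the products of the weights,
$$e=\frac{2w(2w-2x)\,3w(3w-2x)}{w(2w-2x)}=6(3s^2+8\alpha+10sx).$$
The Koszul complex is that of the regular sequence $60s$, $6(3s^2+8\alpha)$. Hence $\hh^\pu(\K)=\Lambda[s]/(5s)$.

\subsection{Vanishing of the remainder}
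If $f$ is non-reduced, then $K_f$ is a section, and the stalk of $\E$ is zero. If $f$ is reduced with at least five singular points, it is reducible, since its arithmetic genus is 4. So it has the form (\ref{split}). The second factor has arithmetic genus 1 and meets the first in at most four points. It has at most one singular point, unless it is a union of two sections. Hence only $T_5$ and $T_6$ occur.

For $(f,K)\in T_5$, exactly four points of $K$ lie on some section $z=q$, and this section is unique. Fix it and fix the fifth point, which we may suppose to lie over $\infty\in\Pp^1$. Singularity at the fifth point prescribes the 1-jet of $r$ at $\infty$, and $2q^2+r$ does not vanish there. So the four zeros of $2q^2+r$ run over the configurations in $\C$ with a given barycentre. The product of this space with $\C$ is $B(\C,4)$. Hence the reduced part of $T_5$ is acyclic.

For $(f,K)\in T_6$ we have $f=\prod_{i=1}^3(z-q_i)$ with $\sum q_i=0$, and the differences $q_i-q_j$ have six distinct zeros. The differences span a pencil without base points. Its involution exchanges the two zeros of each difference, and has a lift to $G$ that fixes every $q_i$. This lift acts on $K$ by three transpositions. The stabilizer of $f$ in $\PGL(2)\times\C^*$ acts faithfully on $K$ and permutes the three pairs, so its order divides 48. By Lemma \ref{odd} the reduced part of $T_6$ is negligible.

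We conclude that $\hh^\pu(\E)=0$ and $H^\pu(C_1)=\Lambda[s]/(5s)$. A basis of differentials is given by $u_0^2,u_0u_1,u_1^2,z$, multiplied by $(u_0du_1-u_1du_0)/(\partial f/\partial z)$. Its weights for $\C^*$ add up to $-7$, so $\lambda=\pm7s$. Since 7 is a unit modulo 5, this proves Theorem \ref{c1}.

\section{Hyperelliptic curves}\label{S2}

Away from 2, the cohomology of $C_2$ is that of the mapping class group of a sphere with ten punctures. The mod $p$ cohomology of such groups is studied in \cite{BCP}. We include a computation because we need specific generators.

Let $V$ be the space of binary forms $f$ of degree 10, and $S=\Pp^1$. The group $G=\SL(2)\times\C^*$ acts on the family of curves $y^2=f$, with $\C^*$ scaling $y$, and $H^\pu(C_2)=H^\pu_G(X)$. As before $R=\Lambda[s,\alpha]$, where $s$ is the first Chern class of the character by which $\C^*$ acts on $V$.

\begin{prop}\label{c2}
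There is a class $\sigma_2$ of degree 9 such that $H^\pu(C_2)$ is the direct sum of $\Lambda$ and of copies of $\Z/5$ generated by $\alpha^{j+1}$ and $\alpha^j\sigma_2$ for $j\geq0$. The normal bundle of $C_2$ in $\M_4$ has Euler class $-\alpha$.
\end{prop}

\begin{proof}
Every configuration of at most four points is independent, and $T$ has class $(s+10x)(s+8x)$. The Koszul complex is that of $18s$, $s^2+80\alpha$. So $\hh^\pu(\K)=\Lambda[\alpha]/(5\alpha)$.

The stalks of $\E$ vanish except on the locus $Y_2$ of forms with five distinct double roots, where $\E=\pm\Lambda$. This locus is a $\C^*$-bundle over $B(\Pp^1,5)$, of codimension 5 in $V$. By Lemma \ref{conf},
$$\hh^{\pu+5}(\E)=H_G^{\pu-5}(Y_2;\pm\Lambda),\qquad H_G^\pu(Y_2;\pm\Lambda)=\theta\cdot\FF_5[\alpha].$$
The connecting maps of (\ref{les}) vanish for degree reasons, which gives the first claim.

The conormal bundle consists of the quadratic differentials that are anti-invariant under the hyperelliptic involution. These are the products of $(u_0du_1-u_1du_0)^2/y$ with linear forms. So it is the standard representation of $\SL(2)$, twisted by a character. As $H^2(C_2)=0$, its second Chern class is $-\alpha$.
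\end{proof}

\section{The cohomology ring}\label{ring}

\subsection{Gysin sequences}\label{gysin}
Let $\mathcal N=C_0\cup C_1$, and let $E$ be the Hodge bundle. Over $\mathcal N$, the quadric containing the canonical curve spans the kernel of the surjection from $\mathrm{Sym}^2E$ to the bundle of quadratic differentials. These two bundles have first Chern classes $5\lambda$ and $13\lambda$ \cite{M77}, so the kernel has class $-8\lambda$. The determinant of the quadric vanishes simply along $C_1$, because the quadric can be deformed freely. Hence
$$[C_1]=2\lambda+4\cdot8\lambda=34\lambda.$$

The Gysin map $H^{i-2}(C_1)\to H^i(\mathcal N)$ is injective for $i=2$, since $H^1(C_0)=0$. For $i\geq3$, its composite with restriction to $C_1$ is multiplication by $34\lambda$, which is bijective by Theorem \ref{c1}. It follows that
$$H^1(\mathcal N)=0,\qquad H^2(\mathcal N)=\Lambda\lambda\cong\Lambda,\qquad H^i(\mathcal N)\cong H^i(C_0)\oplus H^i(C_1)\quad(i\geq3).$$
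In particular $H^3(\mathcal N)=0$, and $H^4(\mathcal N)$ is cyclic of order 85, generated by $\lambda^2$.

In the same way, Proposition \ref{c2} shows that all Gysin maps $H^{i-4}(C_2)\to H^i(\M_4)$ are injective. Restriction gives isomorphisms $H^i(\M_4)\cong H^i(\mathcal N)$ for $i\leq3$, and
\begin{equation}\label{restr}
H^9(\M_4)\cong H^9(C_0),\qquad H^i(\M_4)\cong H^i(C_0)\oplus H^i(C_1)\oplus H^i(C_2)\quad(i\geq5,\ i\neq9).
\end{equation}

In degree 4 we have an extension
$$0\to\Lambda[C_2]\to H^4(\M_4)\to\Z/85\to0.$$
With rational coefficients, Mumford's formulas \cite{M83} read
$$10[C_2]=15\kappa_2-7\lambda\kappa_1+18c_2(E),\qquad\kappa_1=12\lambda,\qquad 2c_2(E)=\lambda^2,$$
and in genus 4 we have Faber's relation $3\kappa_1^2=32\kappa_2$ \cite{Fa}. Together they show that
$$\xi=4[C_2]-51\lambda^2$$
is a torsion class. The torsion of $H^4(\M_4)$ injects into $\Z/85$, where $\xi$ has order 5. Since $\lambda^2$ and $\xi$ generate $H^4(\M_4)$, we get
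$$H^4(\M_4)=\Lambda\lambda^2\oplus(\Z/5)\xi.$$
The restrictions of $\xi$ to $C_0,C_1,C_2$ are $0$, $-\lambda^2$ and $-4\alpha=\alpha$.

\subsection{The class of degree 9}
Let $\sigma\in H^9(\M_4)\cong\Z/5$ be the class restricting to $\sigma_0$. To find its products we must know its restriction to $C_2$.

\begin{lem}\label{sigma}
The restriction of $\sigma$ to $C_2$ is non-zero.
\end{lem}

\begin{proof}
Let $D=[\M_{0,5}^2/(S_5\times S_2)]\subset\overline{\M}_4$ be the stratum of two smooth rational curves meeting in five points. Five branches of the boundary cross along $D$. So the top non-zero direct image of $\Lambda$ under $\M_4\subset\overline{\M}_4$ is, along $D$, the sheaf $\pm\Lambda$ in degree 5. This defines a residue map
$$\mathrm{Res}:H^9(\M_4)\to H^4(D;\pm\Lambda).$$

We claim that the torsion of $H^4(D;\pm\Lambda)$ is generated by $\theta$. It suffices to prove this on the double cover $[\M_{0,5}^2/S_5]$, where we use the spectral sequence
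$$E_2^{p,q}=H^p(S_5;H^q(\M_{0,5}^2)\otimes\pm\Lambda).$$
The cohomology of $\M_{0,5}$ is torsion-free and lies in degrees $0,1,2$. So $E_2^{0,4}$ is torsion-free. The group $H^1(\M_{0,5})$ is a lattice in an irreducible representation of dimension 5. Such a representation has 5-defect zero, so the lattice is projective after localization at 5. K\"unneth summands containing it thus contribute nothing for $p>0$. Apart from $E_2^{4,0}=\langle\theta\rangle$, we are left with two copies of
$$H^2(S_5;H^2(\M_{0,5})\otimes\pm\Lambda).$$
This group is also the term $E_2^{2,2}$ of the spectral sequence for $[\M_{0,5}/S_5]=[B(\Pp^1,5)/\PGL(2)]$. It survives there, because the terms $E_2^{0,3}$, $E_2^{4,1}$ and $E_2^{5,0}$ vanish. But by Lemma \ref{conf}, the abutment in degree 4 is generated by $\theta$. So the group is zero, which proves the claim. We can therefore write $\mathrm{Res}\,\sigma=c\,\theta$ with $c\in\FF_5$.

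Let $Y_0$ be the open part of the family (F) where both pieces are smooth, and let $Y_2$ be as in Section \ref{S2}. For $i=0,2$, an invariant neighbourhood of $Y_i$ in $V$ carries a family of stable curves. The five nodes impose independent conditions on $V$, so the map to $\overline{\M}_4$ is transverse to $D$, and the residue commutes with pull-back. Near $Y_i$, the complex $\bigwedge^\pu A$ in the proof of Proposition \ref{trunc} is the usual resolution of $j_!\Lambda$ for a divisor with normal crossings, and $\E$ is its last term. Hence the map of (\ref{les}), followed by restriction to $Y_i$, is the residue up to sign.

It follows that $c\,\theta=\pm\theta$ in $H^4_G(Y_0;\pm\Lambda)$. This class is non-zero. Indeed, in affine coordinates $u,v$ on the quadric, $Y_0$ contains the curve $(v-u^2)(uv^2-1)=0$, whose nodes are permuted cyclically by $(u,v)\mapsto(\zeta u,\zeta^2v)$ for a primitive fifth root of unity $\zeta$. So $c\neq0$. The restriction of $\sigma$ to $C_2$ then has non-zero residue $c\,\theta$ along $Y_2$.
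\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{sigma} we may take $\sigma_2$ to be the restriction of $\sigma$. Define $\tau$ and $\eta$ through (\ref{restr}), so that the five generators restrict as follows:
$$\begin{array}{c|ccccc}
&\lambda&\xi&\tau&\eta&\sigma\\\hline
C_0&\lambda&0&\tau_0&\eta_0&\sigma_0\\
C_1&\lambda&-\lambda^2&0&0&0\\
C_2&0&\alpha&0&0&\sigma_2
\end{array}$$
We have seen that $5\xi=0$. The other relations have degree at least 5, so by (\ref{restr}) they can be checked on the strata. There they follow from the table and from the vanishing of $H^i(C_0)$ for $i=6,7,10,11,14$.

The algebra defined by the presentation is spanned by $1,\lambda,\lambda^2,\tau$ and the elements
$$\sigma,\qquad\lambda^{j+2},\quad\xi^j,\quad\eta^j,\quad\eta^j\tau,\quad\eta^j\sigma,\quad\xi^j\sigma\qquad(j\geq1),$$
which are killed by 5. By the table, Section \ref{gysin} and the results on the three strata, $H^\pu(\M_4)$ is the direct sum of the cyclic modules generated by these same elements. The first four are free and the others have order 5. Hence the presentation is complete. \qed

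\subsection{Proof of Corollary \ref{coarse}}
Let $\phi:\M_4\to M_4$ be the natural map. The stalk of $R^q\phi_*\Lambda$ at a curve $C$ is $H^q(\mathrm{Aut}\,C;\Lambda)$. By the Riemann--Hurwitz formula, and because a cyclic cover cannot have exactly one branch point, an automorphism of prime order at least 5 has order 5, rational quotient and four fixed points. So for $q>0$ these sheaves are supported on an affine curve, the image of finitely many copies of $\M_{0,4}$ under a finite map. Their cohomology therefore lies in degrees 0 and 1.

Moreover, a Sylow 5-subgroup of $\mathrm{Aut}\,C$ acts freely on the non-zero differentials, and is thus cyclic. It follows that $R^q\phi_*\Lambda=0$ for odd $q$, and that multiplication by $c_4(E)$ is an isomorphism $R^q\phi_*\Lambda\to R^{q+8}\phi_*\Lambda$ for $q>0$. Let $J^i$ be the hypercohomology of the cone of $\Lambda\to R\phi_*\Lambda$, so that there is an exact sequence
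$$\cdots\to H^i(M_4)\to H^i(\M_4)\to J^i\to H^{i+1}(M_4)\to\cdots.$$
Then $J^i=0$ for $i\leq1$, and $c_4(E):J^i\to J^{i+8}$ is bijective for $i\geq2$. For large $i$ we have $J^i=H^i(\M_4)$. Hence $J^i=(\Z/5)^{r_i}$ for all $i\geq2$, with $r_i$ as in (\ref{ranks}). For these $i$, the kernel of $H^i(\M_4)\to J^i$ consists of the classes killed by a power of $c_4(E)$.

Each stratum has 5-torsion in arbitrarily high degrees, so it contains a curve with an automorphism of order 5. The class $c_4(E)$ is non-zero on the group generated by that automorphism, and therefore generates $H^8$ of the stratum. By the table above, the kernels in positive degrees are generated by $5\lambda$, $5\lambda^2$ and $5\tau$. Counting orders, the cokernel is $\Z/5$ for $i=5,9$ and is zero otherwise. The corollary follows from the exact sequence. \qed

\begin{thebibliography}{99}
\bibitem{BC} D. J. Benson and F. R. Cohen, \emph{Mapping class groups of low genus and their cohomology}, Mem. Amer. Math. Soc. 90 (1991), no. 443.
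\bibitem{BW} J. Bergstr\"om and T. Wennink, \emph{Deligne's weight spectral sequence and tautological cohomology of the moduli space of curves}, arXiv:2603.26962.
\bibitem{BBK} C.-F. B\"odigheimer, F. Boes and F. Kranhold, \emph{Computations in the unstable homology of moduli spaces of Riemann surfaces}, arXiv:2209.08148.
\bibitem{BCP} C.-F. B\"odigheimer, F. R. Cohen and M. D. Peim, \emph{Mapping class groups and function spaces}, Contemp. Math. 271 (2001), 17--39.
\bibitem{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion-exclusion}, arXiv:2204.04165.
\bibitem{Fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.
\bibitem{G} A. Gorinov, \emph{Real cohomology groups of the space of nonsingular curves of degree 5 in $\C\Pp^2$}, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 395--434.
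\bibitem{M77} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.
\bibitem{M83} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry II, Birkh\"auser, 1983, 271--328.
\bibitem{T} O. Tommasi, \emph{Rational cohomology of the moduli space of genus 4 curves}, Compos. Math. 141 (2005), 359--384; arXiv:math/0312055.
\bibitem{Vbook} V. A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.
\bibitem{V} V. A. Vassiliev, \emph{How to calculate homology groups of spaces of nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst. Math. 225 (1999), 121--140.
\bibitem{WZ} Y. M. Wong and A. Zheng, \emph{Rational cohomology of $\M_{4,1}$}, arXiv:2405.20098.
\bibitem{X} Y. Xia, \emph{The $p$-torsion of the Farrell--Tate cohomology of the mapping class group $\Gamma_{p-1}$}, J. Pure Appl. Algebra 78 (1992), 319--334.
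\end{thebibliography}

\end{document}
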